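\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,width=160mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{main}[theorem]{Main Result}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Hjelmslevean Veronese sets over the field with two elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Schepper and Van Maldeghem classified the Hjelmslevean Veronese sets over all fields except $\F_2$. We classify those over $\F_2$ whose vertices are finite-dimensional, which completes the classification in finite dimension. Their theorem does not carry over unchanged: the projective Hjelmslev plane over $\Z/4\Z$ occurs, and so do Hjelmslev planes of level~3. No higher level occurs.
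\end{abstract}

\section{Introduction}

In \cite{DV}, De Schepper and Van Maldeghem study point sets of a projective space over a field $\K$ that are covered by \emph{tubes}, that is, cones over ovoids with the vertex removed. They impose two axioms in the tradition of Mazzocca and Melone \cite{MM}. Any two points lie on a tube; and any two tubes meet, while their spans meet only inside the two cones. Such a structure is called a \emph{Hjelmslevean Veronese set}. For $|\K|>2$ they prove \cite[Main Result 4.1]{DV} that it is a cone over the Veronese representation of a plane. This plane is either the projective plane over a quadratic alternative division algebra, or the Hjelmslev plane of level~2 over the Cayley--Dickson double $\mathsf{CD}(\mathbb{B},0)$ of a quadratic associative division algebra $\mathbb{B}$.

For $\K=\F_2$ they settle the case in which all tubes have the same vertex. The general case is left open in \cite[Section 4.2]{DV}, with neither a proof nor a counterexample. A result is announced there for cones over conics, under a convexity assumption and a bound on the tangent spaces. A bound of that kind is also used in the earlier paper \cite{SV}, which treats tubes in $3$-spaces. Among later characterisations, \cite{DSV} concerns non-degenerate quadrics, and the split degenerate analogue \cite{DS} again excludes $\F_2$.

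\subsection{The main result}

We treat $\F_2$ without assuming convexity or any bound on the tangent spaces. Informally, we prove the following (see \textbf{Main Result~\ref{main}}).

\begin{quote}\it
A Hjelmslevean Veronese set over $\F_2$ with finite-dimensional vertices is a cone over a set of $7$, $21$, $28$, $112$ or $336$ points. The first two sizes correspond to the known representations of $\PG(2,2)$ and $\PG(2,4)$. The remaining sets are exactly those obtained from these representations by an explicit lifting construction.
\end{quote}

The tubes need not have the same dimensions a priori. We do not settle the case of vertices that remain infinite-dimensional after their common part has been factored out.

\subsection{Motivation}

The classification shows that the hypothesis $|\K|>2$ in \cite{DV} is necessary, even if one only asks for the abstract geometry of points and tubes. The plane over $\Z/4\Z$ satisfies the axioms in $\PG(8,2)$, although $\Z/4\Z$ is not an algebra over any field. The examples with $112$ points have vertices that meet without all vertices sharing a point, which cannot happen over a larger field. The two phenomena are linked: each example with $112$ points projects onto the plane over $\Z/4\Z$, and the invariant that detects this also excludes all larger examples.

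\subsection{Structure of the paper}

\textbf{Section~\ref{sdef}} gives the axioms and \textbf{Section~\ref{slift}} the construction. The results are stated in \textbf{Section~\ref{smain}}. The remaining sections contain the proof, which is outlined in Section~\ref{sstructure}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{Unless stated otherwise, vector spaces, spans and linear maps are over $\F_2$. Projective points are identified with non-zero vectors, and $\dim$ is the vector space dimension.}}
\end{center}

\section{Veronese sets over $\F_2$}\label{sdef}

\subsection{Definitions}

An ovoid of $\PG(d+1,2)$ exists only for $d=1,2$ (cf.\ \cite[Section 7.3]{DV}). Put $q=2^d$. The ovoid consists of $q+1$ vectors. They are independent if $q=2$, and if $q=4$ their only linear relation is that they add up to $0$.

\begin{defi}[Tubes]
Let $V$ be a subspace of a vector space $W$. A \emph{tube} of \emph{order} $q$ with \emph{vertex} $V_T=V$ is the preimage $T\subseteq W$ of such a set of $q+1$ vectors of $W/V$. The $q+1$ cosets of $V$ in $T$ are its \emph{generators}. Its \emph{type} is $(d,v)$, where $v=\dim V-1$.
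\end{defi}

The sum of two points of $T$ never lies in $T$.

\subsection{The axioms}

\begin{defi}
Let $X$ be a set of points spanning $W$, and let $\cT$ be a set of at least two tubes with $X\cap\<T\>=T$ for all $T\in\cT$. Then $(X,\cT)$ is a \emph{Hjelmslevean Veronese set} if the following hold.
\begin{itemize}
\item[(H1)] Any two points of $X$ lie in a member of $\cT$.
\item[(H2$^*$)] Distinct $T,T'\in\cT$ satisfy $T\cap T'\neq\emptyset$ and $\<T\>\cap\<T'\>=(T\cup V_T)\cap(T'\cup V_{T'})$.
\end{itemize}
\end{defi}

This is the definition of \cite{DV}, except that we let the type vary with the tube. We put $N=\dim W-1$. A \emph{projective equivalence} is a linear isomorphism inducing a bijection between the sets of tubes.

Let $V^*$ be the intersection of all vertices. We call $(X,\cT)$ \emph{reduced} if $V^*=0$. In general, the image of $(X,\cT)$ in $W/V^*$ is a reduced Hjelmslevean Veronese set, and $(X,\cT)$ is its full preimage, or \emph{cone} (cf.\ \cite[Proposition 6.10]{DV}). Conversely, cones inherit the axioms. So it suffices to classify the reduced sets.

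We call $(X,\cT)$ \emph{ordinary} if all vertices are zero. The points and tubes then form a projective plane $\PG(2,q)$ with $q\in\{2,4\}$.

\begin{fact}[{\cite[Main Result 4.3]{DV}}]\label{ordinary}
Up to projective equivalence there are eight ordinary Veronese sets over $\F_2$. For $q=2$ there are two with $N=5$ and one with $N=6$. For $q=4$ there are two with $N=8$, two with $N=9$ and one with $N=10$.
\end{fact}

\section{Lifts of ordinary Veronese sets}\label{slift}

Fix an ordinary Veronese set $(X_0,\cT_0)$ of order $q$ in a space $W_0$. We denote its points by $P,Q,\dots$, and we call its tubes \emph{lines} and denote them by $\ell$. Put $E=\F_q^3$ and fix a duality from this plane to the projective plane of $E$. Thus each line $\ell$ labels a $1$-dimensional $\F_q$-subspace $E_\ell$, each point $P$ labels a $2$-dimensional $\F_q$-subspace $E_P$, and $P\in\ell$ if and only if $E_\ell\subseteq E_P$. If $q=2$ we write $E_\ell=\{0,e_\ell\}$.

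The use of a duality comes from \cite[Corollary 4.2]{DV}. As abstract geometries, the lifts of level~2 are uniform Hjelmslev planes, for which see Craig \cite{Craig}.

\subsection{The points}

We choose a space $Y$ and subsets $A_P\subseteq Y$, and we specify the \emph{admissible} subspaces of $Y$ over each line $\ell$.

\textbf{Level 2} ($q=2$ or $4$). Put $Y=E$, and let $A_P$ be any coset of $E_P$. The only admissible subspace over $\ell$ is $E_\ell$.

\textbf{Level 3} ($q=2$). Put $Y=E\times E$. When we regard a subspace of $E$ as a subspace of $Y$, we place it in the second factor. For each $P$, choose a coset $B_P$ of $E_P$ in $E$ and a non-affine map $f_P:B_P\to E/E_P$, that is, a map whose four values have non-zero sum. Put
\[A_P=\{(z,w)\mid z\in B_P,\ w+E_P=f_P(z)\}.\]
The admissible subspaces over $\ell$ are the four subspaces $V(\ell,u)=\<(0,e_\ell),(e_\ell,u)\>$ with $u\in E$.

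In both cases put $W=W_0\oplus Y$, $X_P=P+A_P$ and $X=\bigcup_P X_P$. Note that $X_P+E_P=X_P$.

\begin{lemma}\label{half}
Let $V$ be admissible over $\ell$ and let $P\in\ell$. Then $\{x\in X_P\mid x+V\subseteq X_P\}$ is a coset of $V+E_P$, and hence consists of $q$ cosets of $V$.

At level $3$, this set is one of the two halves into which $X_P$ is divided by the coordinate $z$ modulo $E_\ell$. The subspaces $V(\ell,u)$ and $V(\ell,u')$ give the same half if and only if $u+u'\in E_P$.
\end{lemma}

\begin{proof}
At level 2 the set is $X_P$. At level 3, an element $(z,w)\in A_P$ satisfies $(z,w)+V(\ell,u)\subseteq A_P$ if and only if $f_P(z)+f_P(z+e_\ell)=u+E_P$. The left side is constant on each of the two cosets of $E_\ell$ in $B_P$, and its two values differ because $f_P$ is not affine. The resulting half has $8$ points and is invariant under $V+E_P$, which has order $8$.
\end{proof}

\subsection{The tubes}

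Let $V$ be admissible over $\ell$. A \emph{$V$-selection} is a set $\bigcup_{P\in\ell}(x_P+V)$ with $x_P+V\subseteq X_P$, where for $q=4$ we also require $\sum_P x_P\in V$. It is a tube with vertex $V$.

There are $q^3$ selections. This is clear for $q=2$. For $q=4$ we have $\sum_{P\in\ell}P=0$, and summation maps the $4^5$ choices of cosets evenly onto $E/E_\ell$.

Two $V$-selections are \emph{compatible} if they are equal or have exactly one generator in common. Their \emph{difference} is the word $(\delta_P)_{P\in\ell}$, where $\delta_P$ is the class of $x_P+x'_P$ in $(V+E_P)/V=E_P/E_\ell$.

\begin{lemma}\label{code}
Two $V$-selections are compatible if and only if there is an $\F_q$-linear form $\lambda$ on $E/E_\ell$ with
\[\delta_P=\lambda(w_P)^2\,w_P\qquad\text{for all }P\in\ell,\]
where $w_P$ is any non-zero vector of $E_P/E_\ell$. Compatibility is an equivalence relation with $q$ classes of size $q^2$.
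\end{lemma}

\begin{proof}
The expression does not depend on $w_P$, since $c^3=1$ for all $c\in\F_q^*$. It is additive in $\lambda$, and for $\lambda\ne0$ it gives a word with exactly one zero entry. For $q=2$ there are only three such words, and we are done.

Let $q=4$. The differences are the words with sum $0$. A word given by $\lambda\neq0$ has sum $0$: if $\lambda$ is taken as the first coordinate, its non-zero entries are the vectors $(1,b)$ with $b\in\F_4$.

Conversely, fix $P_0\in\ell$. There are $16$ words with sum $0$ and $\delta_{P_0}=0$. No non-zero word with sum $0$ is supported on two positions, and any three positions support exactly three. So $16-1-4\cdot3=3$ of these words vanish only at $P_0$. They must be the words given by the three forms with kernel $E_{P_0}/E_\ell$.
\end{proof}

\begin{defi}[Lifts]
For every admissible subspace $V$ choose one compatibility class of $V$-selections, and let $\cT$ be the union of the chosen classes. We call $(X,\cT)$ a \emph{lift} of $(X_0,\cT_0)$ of level $2$ or $3$, respectively.
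\end{defi}

All choices in this construction may be made independently.

\section{Main results}\label{smain}

\subsection{The precise statements}

\begin{main}\label{main}
A reduced Hjelmslevean Veronese set over $\F_2$ with finite-dimensional vertices is either ordinary, or projectively equivalent to a lift of level $2$ or $3$ of an ordinary Veronese set. Conversely, every lift is a reduced Hjelmslevean Veronese set. In particular all tubes have the same type, and the parameters that occur are the following.
\[
\begin{array}{l|c|c|c}
 & (d,v) & |X|=|\cT| & N\\ \hline
\text{ordinary} & (1,-1) & 7 & 5,\ 6\\
\text{ordinary} & (2,-1) & 21 & 8,\ 9,\ 10\\
\text{level }2 & (1,0) & 28 & 8,\ 9\\
\text{level }2 & (2,1) & 336 & 14,\ 15,\ 16\\
\text{level }3 & (1,1) & 112 & 11,\ 12
\end{array}
\]
\end{main}

Together with \cite[Main Result 4.1]{DV}, this determines the Hjelmslevean Veronese sets of any type $(d,v)$ with $v$ finite, over every field. The next corollary shows how far $\F_2$ departs from the other fields.

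\begin{cor}\label{cor}
For reduced Hjelmslevean Veronese sets over $\F_2$ the following hold.
\begin{itemize}
\item[$(i)$] The point-tube geometries of type $(1,0)$ are exactly the projective Hjelmslev planes over $\F_2[t]/(t^2)$ and over $\Z/4\Z$. Both occur in $\PG(8,2)$, on the same point set.
\item[$(ii)$] Every set of type $(1,1)$ projects onto a set of type $(1,0)$ whose geometry is the plane over $\Z/4\Z$.
\item[$(iii)$] There are at least $2959$ projectively inequivalent sets of type $(2,1)$ in $\PG(14,2)$.
\end{itemize}
\end{cor}

\subsection{A note on the hypotheses}

Neither $X$ nor $N$ is assumed to be finite. For a set that is not reduced we only need each $V_T/V^*$ to be finite-dimensional. This assumption is used in Lemma~\ref{transversal} and throughout Sections~\ref{sthin} and~\ref{sthick}. We have not been able to remove it. We know of no reduced example over $\F_2$ with infinite-dimensional vertices, and their existence remains open.

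The proof in \cite{DV} relies on the fact that two singular lines through a point of $X$ span a singular plane \cite[Lemma 6.5]{DV}. This fails for the lifts of level~3: any two points of $X_P$ lie in a common generator, but $X_P$ is not an affine subspace. We therefore need a different argument.

\subsection{Structure of the proof}\label{sstructure}

In \textbf{Section~\ref{sprop}} we verify the axioms for the lifts and attach an invariant $\Delta\in\F_q$ to those of level~2.

In \textbf{Section~\ref{sbasic}} we start from the axioms, and show that lying on more than one common tube defines an equivalence relation on the points.

\textbf{Section~\ref{sthin}} treats the case in which this relation is trivial. Non-zero vertices would then produce a polarity without absolute points of a plane of order $5$ or $9$.

\textbf{Section~\ref{sthick}} treats the other case. We filter the union of the vertices by subspaces, and bound the length of the filtration by computing $\Delta$ in different ways.

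\section{Properties of the lifts}\label{sprop}

\begin{prop}\label{axioms}
Every lift is a reduced Hjelmslevean Veronese set.
\end{prop}

\begin{proof}
The admissible subspaces cover $Y$ and have zero intersection. So $X$ spans $W$ and $V^*=0$. A tube $T=\bigcup_{P\in\ell}(x_P+V)$ satisfies $\<T\>\cap Y=V$. Hence, for $I\subseteq\ell$,
\begin{equation}\label{component}
\textstyle\text{a vector of $\<T\>$ with $W_0$-component $\sum_{P\in I}P$ lies in $\sum_{P\in I}x_P+V$.}
\end{equation}
Since $X_0\cap\<\ell\>=\ell$, this gives $X\cap\<T\>=T$.

\emph{Axiom} (H1). Let $x\in X_P$ and $x'\in X_Q$ with $P\neq Q$. There is an admissible $V$ over the line $PQ$ with $x+V\subseteq X_P$ and $x'+V\subseteq X_Q$. Indeed, at level 3 these conditions just prescribe $u$ modulo $E_P$ and modulo $E_Q$. Any two of the $q^2$ tubes with vertex $V$ share only one generator. So these tubes realise all $q^2$ pairs of cosets of $V$ in $X_P$ and $X_Q$, and one of them contains $x$ and $x'$.

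For distinct $x,x'\in X_P$ it now suffices to find an admissible $V$, over a line through $P$, with $x'\in x+V\subseteq X_P$. This is clear at level 2. At level 3, the sum $x+x'$ is $(e_\ell,u)$ or $(0,e_\ell)$ for some $\ell\ni P$. In the first case take $V(\ell,u)$. In the second take any $V$ over $\ell$ with $x+V\subseteq X_P$.

\emph{Axiom} (H2$^*$). Let $T\ne T'$ have vertices $V,V'$ over $\ell,\ell'$. By \eqref{component} it suffices to find $P_0$ such that $T$ and $T'$ meet in $X_{P_0}$, and every vector of $\<T\>\cap\<T'\>$ has $W_0$-component $0$ or $P_0$.

Suppose that $\ell\neq\ell'$, and let $P_0=\ell\cap\ell'$. The condition on components is (H2$^*$) for $X_0$. At level 2 the two generators in $X_{P_0}$ are non-parallel lines of an affine plane, so they meet. At level 3 their $z$-coordinates form non-parallel lines of $B_{P_0}$, which meet in some $z$. The points of $X_{P_0}$ with this coordinate form a coset of $E_{P_0}$. In it the two generators cut out cosets of $E_\ell$ and $E_{\ell'}$, and these meet.

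Suppose now that $\ell=\ell'$, and let $\delta_P\in Y/(V+V')$ be the difference of the two generators in $X_P$. By \eqref{component} we need a point $P_0$ with $\delta_{P_0}=0$ such that
\begin{equation}\label{subsum}
\textstyle\sum_{P\in I}\delta_P=0\quad\Longrightarrow\quad\sum_{P\in I}P\in\{0,P_0\}.
\end{equation}

If $V=V'$, exactly one entry $\delta_{P_0}$ is zero. The others are distinct, since they lie in different subspaces $E_P/E_\ell$. For $q=4$ these four entries add up to $0$, so no three of them do. Hence a vanishing sum has $I\subseteq\{P_0\}$, or else $q=4$ and $I\supseteq\ell\setminus\{P_0\}$. This proves \eqref{subsum}.

If $V=V(\ell,u)\neq V(\ell,u')=V'$, then $u+u'\in E_{P_0}$ for exactly one $P_0\in\ell$, and $V+V'=V+E_{P_0}$. Lemma~\ref{half} gives $\delta_{P_0}=0$. For the other two points $Q,R$ of $\ell$, the same lemma shows that the $z$-coordinates of $\delta_Q$ and $\delta_R$ are the non-zero elements of $E_Q/E_\ell$ and $E_R/E_\ell$. So $\delta_Q$ and $\delta_R$ are non-zero and distinct, and \eqref{subsum} holds again.
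\end{proof}

\textbf{The Fano invariant.} Consider a lift of level 2, and fix the $\F_2$-span $Z$ of an $\F_q$-basis of $E$. For each non-zero $z\in Z$ choose a tube $T_z$ with vertex $\F_qz$.

Let $H=\{0,z_1,z_2,z_3\}$ be one of the seven $2$-dimensional subspaces of $Z$. Its $\F_q$-span is some $E_P$. Let $\beta_H$ be the alternating $\F_q$-bilinear form on $E_P$ with $\beta_H(z_i,z_j)=1$ for $i\neq j$. Choose $p\in X_P$ and $x_i\in T_{z_i}\cap X_P$, and put
\[\Delta_H=\sum_{i=1}^3\beta_H(p+x_i,z_i),\qquad\Delta=\sum_H\Delta_H\in\F_q.\]
The value $\Delta_H$ does not depend on the points $x_i$, because $\beta_H$ is alternating. It does not depend on $p$, because $z_1+z_2+z_3=0$. Taking $p=x_1=x_2$, we see that it vanishes exactly when the three tubes have a common point.

\begin{lemma}\label{fano}
The value $\Delta$ does not depend on the choice of the tubes $T_z$.
\end{lemma}

\begin{proof}
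Replace one $T_z$ by another tube with the same vertex, and let $\lambda$ describe the difference as in Lemma~\ref{code}. For each of the three subspaces $H\ni z$ pick $w_H\in H\setminus\{0,z\}$. Then $\Delta_H$ changes by $\beta_H(\lambda(w_H)^2w_H,z)=\lambda(w_H)^2$. The three vectors $w_H$ add up to $0$ modulo $z$, so the total change is $0$.
\end{proof}

\begin{prop}\label{rings}
The geometry of a lift of level $2$ with $q=2$ is the plane over $\F_2[t]/(t^2)$ if $\Delta=0$, and the plane over $\Z/4\Z$ if $\Delta=1$. Both values occur for every choice of $X$.
\end{prop}

\begin{proof}
After identifying each $X_P$ with $E_P$, the geometry is determined by the seven chosen classes. Replacing one generator of a tube by the other coset of its vertex in the same $X_P$ moves the tube to the other class. So switching the class over one line changes $\Delta$ by $1$. Translating a single $X_P$ by $e_\ell$, where $\ell\ni P$, switches the classes over the other two lines through $P$. Hence lifts with the same $\Delta$ have isomorphic geometries.

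The plane over either ring maps onto $\PG(2,2)$, and each point or line has four preimages. The preimages of a line $\ell\ni P$ divide the preimages of $P$ into two pairs, in a different way for each of the three lines through $P$. Two preimages of $\ell$ share exactly one such pair. So if we identify the preimages of $P$ with $X_P$ in such a way that these pairs become cosets of $E_\ell$, the plane becomes a lift.

To compute $\Delta$, use the seven lines with coordinates in $\{0,1\}$. Six of the seven relevant triples are concurrent over any ring. The last triple $[1,1,0]$, $[1,0,1]$, $[0,1,1]$ is concurrent if and only if $2=0$.
\end{proof}

\section{Basic properties of Hjelmslevean Veronese sets}\label{sbasic}

From now on $(X,\cT)$ is a reduced Hjelmslevean Veronese set with finite-dimensional vertices, ``tube'' means a member of $\cT$, and $Y$ is the union of the vertices. The axioms show that $X\cap Y=\emptyset$, that $\<T\>\cap Y=V_T$, and that distinct tubes $T,T'$ meet in a coset of $V_T\cap V_{T'}$. For $y\in Y$ put
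\[\cT_y=\{T\in\cT\mid y\in V_T\},\qquad X_y=\{x\in X\mid x+y\in X\}.\]
Every tube through $x$ and $x+y$ lies in $\cT_y$. So $X_y$ is the union of the members of $\cT_y$.

\begin{defi}
A vector $y\in Y$ is \emph{thick} if $|\cT_y|\geq2$. Points $x,x'\in X$ are \emph{neighbours}, written $x\approx x'$, if $x+x'$ is a thick vector. Two tubes are \emph{transversal} if they have exactly one point in common.
\end{defi}

The zero vector is thick. Neighbours on a tube lie in the same generator. Part $(i)$ of the next lemma is a variant of \cite[Corollary 6.4]{DV}.

\begin{lemma}\label{join}
\begin{itemize}
\item[$(i)$] If $x\not\approx x'$, there is a unique tube $[x,x']$ through $x$ and $x'$. If moreover $x,x'\in X_y$, then $[x,x']\in\cT_y$.
\item[$(ii)$] If $S\notin\cT_y$, then $S\cap X_y$ is a non-empty set of mutual neighbours. In particular $X_y\neq X$ for $y\neq0$.
\end{itemize}
\end{lemma}

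\begin{proof}
Let $T$ contain $x$ and $x'$. Since $x+x'\notin T$, Axiom (H2$^*$) shows that $x+x'$ would be thick if it lay in the span of a second tube. So any tube through $x,x'$, or through $x+y,x'+y$, equals $T$. This gives $(i)$. Part $(ii)$ follows from $(i)$, (H2$^*$) and $V^*=0$.
\end{proof}

\begin{lemma}\label{transversal}
For every tube $T$, each point of $X$ lies on a tube transversal to $T$.
\end{lemma}

\begin{proof}
For $z\in X$ put $U(z)=\{y\in V_T\mid z\in X_y\}$. It suffices to find $z\notin T$ with $U(z)=\{0\}$, since all tubes through such a point are transversal to $T$. If $V_T=0$, any $z\notin T$ will do.

Otherwise choose $z$ with $|U(z)|$ minimal. Given $z'\in X$, take a tube $S$ through $z$ and $z'$, a point $p\in S\cap T$, and a point $z''\in S$ with $z''\not\approx p$. By Lemma~\ref{join},
\[U(z'')\subseteq V_S\cap V_T\subseteq U(z)\cap U(z').\]
Minimality gives $U(z)\subseteq U(z')$. As $z'$ is arbitrary, every $y\in U(z)$ has $X_y=X$. So $U(z)=\{0\}$, and hence $z\notin T$.
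\end{proof}

\begin{lemma}\label{project}
\begin{itemize}
\item[$(i)$] If $w\neq0$ is thick, the members of $\cT_w$ have no common point. Hence every tube meets $X_w$ in at least two points.
\item[$(ii)$] For every point $x$ and tube $T$, there is a point $c\in T$ such that all neighbours of $x$ on $T$ are neighbours of $c$. In particular they lie in one generator.
\end{itemize}
\end{lemma}

\begin{proof}
Given $x$ and $T$, choose a tube $S\ni x$ transversal to $T$, and let $c=c(x,T)$ be their common point. We first prove:
\begin{quote}
$(*)$ If $a\in T$, $w=x+a\in Y$, and some member of $\cT_w$ misses $x$, then $a\approx c$.
\end{quote}
If $w\in V_S$, then $a=c$. Otherwise, by Lemma~\ref{join}$(ii)$, that member meets $S$ in a point $x+y$ with $0\neq y\in V_S$. Now $a+y=(x+y)+w\in X$, so $a,c\in X_y$. Since $y\notin V_T$, the same lemma gives $a\approx c$.

$(i)$ Suppose that $p$ lies on all members of $\cT_w$, and take distinct $T_1,T_2\in\cT_w$. Fix $x\in T_2$ with $x\not\approx p$, and let $a\in T_1$ with $a\not\approx p$. No member of $\cT_w$ contains both $x$ and $a$, for it would equal both $[p,x]=T_2$ and $[p,a]=T_1$. So $x\approx a$ by Lemma~\ref{join}$(i)$.

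A tube through $x+w$ and $a+w$ lies in $\cT_{x+a}$. It misses $x$, since otherwise it would be a member of $\cT_w$ containing $x$ and $a$. So $a\approx c(x,T_1)$ by $(*)$. But $a$ can be chosen in two different generators of $T_1$, a contradiction.

$(ii)$ Let $x\approx a\in T$. If $x=a$, then $a=c$. Otherwise $(*)$ applies, by $(i)$.
\end{proof}

For tubes $S,T$ we write $\kappa(S,T)=|V_S\cap V_T|$.

\begin{lemma}\label{chain}
Fix a tube $T$. The sets $\cT_y$ with $y\in V_T$ are totally ordered by inclusion, and so are the subspaces $V_T\cap V_S$ with $S\in\cT$. In particular,
\begin{equation}\label{ultra}
\kappa(S,S')\geq\min\{\kappa(S,T),\kappa(T,S')\}.
\end{equation}
The thick vectors of $V_T$ form a subspace, and $\approx$ is an equivalence relation.
\end{lemma}

\begin{proof}
Suppose that $\cT_{y_1}$ and $\cT_{y_2}$ are incomparable, where $y_1,y_2\in V_T$. By Lemma~\ref{join}$(ii)$ there are points $s_1\in X_{y_1}\setminus X_{y_2}$ and $s_2\in X_{y_2}\setminus X_{y_1}$. Since $T$ has at least three generators, Lemma~\ref{project}$(ii)$ lets us choose $a_1,a_2$ in different generators of $T$ with $a_i\not\approx s_i$.

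Take $x\in[s_1,a_1]\cap[s_2,a_2]$. As $[s_i,a_i]\in\cT_{y_i}$, we have $x\in X_{y_1}\cap X_{y_2}$. The tube $[s_1,a_1]$ is not in $\cT_{y_2}$, but contains the points $x,a_1$ of $X_{y_2}$. So $x\approx a_1$, and likewise $x\approx a_2$. This contradicts Lemma~\ref{project}$(ii)$.

The first assertion follows, and it implies the second and \eqref{ultra}. If $\cT_{y_1}\subseteq\cT_{y_2}$, then $\cT_{y_1}\subseteq\cT_{y_1+y_2}$. So the thick vectors of $V_T$ form a subspace.

Finally let $a\approx x\approx b$, and apply Lemma~\ref{project}$(ii)$ to a tube through $a$ and $b$. Then $a+c$ and $b+c$ are thick vectors of its vertex, so $a\approx b$.
\end{proof}

\section{The case without non-zero thick vectors}\label{sthin}

We need a lemma about small planes. It does not assume that they are Desarguesian.

\begin{lemma}\label{odd}
Let $M$ be a set of $m$ points in a projective plane of order $n\in\{5,9\}$, and put $\nu=n^2+n+1$. Suppose that each line meets $M$ in $0$, $2$, $3$, $4$ or $6$ points if $n=5$, and in $0$, $4$, $5$ or $8$ points if $n=9$. Then the number $o$ of lines meeting $M$ in an odd number of points does not lie strictly between $m$ and $\nu-m$.
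\end{lemma}

\begin{proof}
Suppose that it does. Then $0<m<\nu$. Let $t_i$ be the number of lines meeting $M$ in $i$ points. The usual double counts give
\[\textstyle\sum t_i=\nu,\qquad\sum it_i=(n+1)m,\qquad\sum i^2t_i=m^2+nm.\]

\emph{Let $n=5$.} One of $t_0,t_6$ is zero. Replacing $M$ by its complement if necessary, we may assume $t_6=0$. Counting along the lines through a point of $M$ then gives $m\leq19$. Summing $(i-2)(i-4)t_i$ and $i(i-2)t_i$, we find
\[8t_0-o=m^2-31m+248,\qquad 3o+8t_4=m(m-7).\]
If $m\leq10$, the second equation gives $o\leq m$, which is excluded. By the first equation, $o$ is congruent modulo $8$ to whichever of $m$ and $31-m$ is even. So $|31-2m|>8$. This leaves $m=11$ and $o=12$, whence $t_0=5$ and $t_4=1$.

\emph{Let $n=9$.} Counting along the lines through a point of $M$ gives $m\geq31$. Summing $(i-4)(i-8)t_i$ and $(i-5)(i-8)t_i$, we find
\[32t_0-3o=m^2-111m+2912,\qquad 40t_0+4t_4=(m-56)(m-65).\]
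The first equation can be rewritten as
\begin{equation}\label{nine}
3\bigl(o-(91-m)\bigr)=32t_0-(m-49)(m-65).
\end{equation}
The second shows that $m\equiv0,1\pmod4$, and that $m\leq56$ or $m\geq65$. If $m\geq65$, it also shows that the right side of \eqref{nine} is at most $0$, which is excluded. Hence $31\leq m\leq56$, and so $|91-2m|<32$.

If $m=4j$, then $3(o-m)\equiv m(12-m)\equiv0\pmod{32}$, which is impossible. If $m=4j+1$, then \eqref{nine} gives $o\equiv91-m+16j\pmod{32}$. So $j$ is odd and $|91-2m|>16$. This leaves $m=37$ and $o=38$, whence $t_0=9$, $t_4=43$ and $t_8=1$.

In both cases we have reached $t_0=n$, $t_{n-1}=1$ and $\nu-m=n(n+3)/2$. The line with $n-1$ points in $M$ has only two other points, and each of the $n$ lines disjoint from $M$ passes through one of them. So three of these $n$ lines are concurrent. List those three first. The $j$th line contains at least $n+2-j$ points that are on no earlier line, and the third contains more. The $n$ lines therefore cover more than $n(n+3)/2$ points outside $M$, a contradiction.
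\end{proof}

\begin{prop}\label{thin}
If $0$ is the only thick vector, then $(X,\cT)$ is ordinary.
\end{prop}

\begin{proof}
Any two distinct tubes are transversal, so $(X,\cT)$ is a finite projective plane, say of order $n$. Since a tube of order $q$ has $(q+1)|V_T|$ points, all tubes have the same order $q$ and the same value $K=|V_T|$. Suppose that $K\geq2$. Then $n=(q+1)K-1$ is odd.

For a linear form $f$ on $W$ put $M=\{x\in X\mid f(x)=1\}$ and $m=|M|$. Each $|M\cap T|$ is divisible by $K/2$. The sum $\sum_{T\ni x}|M\cap T|$ equals $m+n$ if $x\in M$, and $m$ otherwise. Taking $f$ non-constant on $X$, we see that $K/2$ divides $n$. Hence $K=2$ and $n=2q+1\in\{5,9\}$.

Write $V_T=\{0,y_T\}$; the vectors $y_T$ are distinct. For any $f$, a tube with $f(y_T)=1$ meets $M$ in $q+1$ points. Any other tube meets $M$ in a union of generators, whose number is even if $q=4$. So Lemma~\ref{odd} applies. With its notation, put
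\[\sigma(f)=\sum_{x\in X}(-1)^{f(x)}=\nu-2m,\qquad\tau(f)=\sum_{T\in\cT}(-1)^{f(y_T)}=\nu-2o.\]
The lemma says that $\tau(f)^2\geq\sigma(f)^2$ for all $f$. By orthogonality of the characters of the finite group $W$, both sides have average $\nu$. So equality always holds, that is, $o\in\{m,\nu-m\}$.

Moreover $o\equiv(n+1)m\equiv0\pmod2$. Putting $\Sigma=\sum_{x\in X}x$, we obtain
\[\tau(f)=(-1)^m\sigma(f)=\sum_{x\in X}(-1)^{f(x+\Sigma)}\qquad\text{for all }f.\]
Therefore $\{y_T\mid T\in\cT\}=X+\Sigma$, and in particular $\Sigma\notin X$.

For $x\in X$ let $x^\perp$ be the tube $T$ with $y_T=x+\Sigma$. As $X_{y_T}=T$, we have $x'\in x^\perp$ if and only if $x+x'+\Sigma\in X$. This condition is symmetric and fails for $x=x'$. So $\perp$ is a polarity without absolute points. This contradicts Baer's theorem \cite{Baer} that every polarity of a finite projective plane has an absolute point.
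\end{proof}

\section{The case with a non-zero thick vector}\label{sthick}

We now assume that there is a non-zero thick vector. By Lemmas~\ref{project}$(i)$ and~\ref{join}$(ii)$, every vertex then contains one.

\subsection{The quotient plane}

The passage to neighbour classes is the classical one for Hjelmslev planes; see Klingenberg \cite{Kli} and, for finite planes, Kleinfeld \cite{Kle}.

Denote the classes of $\approx$ by $X_P$. By \eqref{ultra}, the relation $\kappa(S,T)>1$ is an equivalence relation on tubes. Denote its classes by $\cT_\ell$, and say that the members of $\cT_\ell$ lie \emph{over} $\ell$. Let $X_\ell$ be their union and $U_\ell$ the intersection of their vertices.

If $T$ lies over $\ell$ and $0\neq y\in V_T$ is chosen with $\cT_y$ maximal, then $\cT_\ell=\cT_y$ by Lemma~\ref{chain}. So $U_\ell\neq0$, $X_\ell=X_y$ and $|\cT_\ell|\geq2$. We write $P\in\ell$ if $X_P$ meets $X_\ell$.

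\begin{lemma}\label{plane}
\begin{itemize}
\item[$(i)$] If $P\in\ell$, then $X_P\subseteq X_\ell$ and every tube over $\ell$ meets $X_P$. The symbols $P$ and $\ell$ are the points and lines of a finite projective plane $\pi$.
\item[$(ii)$] The group $G_P=\{y\in W\mid X_P+y=X_P\}$ equals $\bigcup_{\ell\ni P}U_\ell$.
\item[$(iii)$] All tubes have the same order $q$, which is the order of $\pi$. The non-empty sets $T\cap X_P$ are the generators of $T$. All vertices have the same size $K$, and $X$ is finite.
\item[$(iv)$] The set $Y$ is a subspace, and all its vectors are thick.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Let $T$ lie over $\ell$. We claim that $X_\ell$ is the set of points having a neighbour on $T$. If $x\in X_\ell$, a tube through $x$ transversal to $T$ meets $T$ in a neighbour of $x$, by Lemma~\ref{join}$(ii)$.

Conversely, let $x\approx a\in T$ with $x\notin T$, and put $w=x+a$. Then $T\notin\cT_w$. By Lemma~\ref{project}$(i)$, the set $T\cap X_w$ contains a second point $a+y$, where $0\neq y\in V_T$. So $x+y\in X$, and $x\in X_y\subseteq X_\ell$. This proves the claim and the first assertion.

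By Lemma~\ref{join}$(ii)$, two lines have exactly one common point. By (H1), any two points are on a line. There are at least two lines, and each has a finite number of points, at least three. So $\pi$ is a projective plane, say of order $r$.

$(ii)$ If $P\in\ell$, then $U_\ell\subseteq G_P$, because $X_P\subseteq X_\ell$ and the vectors of $U_\ell$ are thick.

Conversely, let $0\neq y\in G_P$. Then $X_P\subseteq X_y$, and $y\in V_T$ for a tube $T$ over some $\ell\ni P$. Let $T'$ be any tube over $\ell$. Choose $a\in T\cap X_Q$ and $a'\in T'\cap X_R$, where $P,Q,R$ are distinct points of $\ell$. The tube $[a,a']$ contains $a\in X_y$ and a point of $X_P$, so it lies in $\cT_y$. Hence $a'\in X_y$, and the same reasoning gives $T'\in\cT_y$. Thus $y\in U_\ell$.

$(iii)$ Distinct subspaces $U_\ell$ meet trivially, so $|G_P|-1=\sum_{\ell\ni P}(|U_\ell|-1)$. The left side and all summands are odd. Hence $r+1$ is odd.

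The neighbour classes on a tube $T$ of order $q$ are cosets of the subspace of thick vectors of $V_T$. If this subspace has index $2^i$, then $r+1=(q+1)2^i$. So $i=0$ and $r=q$.

Given two tubes, take a point $z$ whose class lies on neither of their lines. Intersection puts the tubes through $z$ in bijection with the points of either tube. So the two tubes have the same size, and $X$ is covered by finitely many tubes.

$(iv)$ We have just seen that all vectors of $Y$ are thick. For $y,y'\in Y$ there is a point $x\in X_y\cap X_{y'}$, by (H2$^*$). Then $x+y\approx x\approx x+y'$, so $y+y'\in Y$.
\end{proof}

\subsection{The structure of $Y$}

For $0\neq y\in Y$, all members of $\cT_y$ lie over the same line, which we denote by $\ell(y)$.

Let $P,Q$ be distinct points of $\ell(y)$, and let $x\in X_y\cap X_P$. By Lemma~\ref{join}$(i)$, the members of $\cT_y$ through $x$ partition $X_y\cap X_Q$ into generators. So their number is $|X_y\cap X_Q|/K$. Since $\ell(y)$ has at least three points, this number is a constant $m_y$, independent of $x$, $P$ and $Q$. It follows that $|\cT_y|=m_y^2$, and that every tube $S$ satisfies
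\begin{equation}\label{count}
m_y\,|S\cap X_y|=\sum_{T'\in\cT_y}|S\cap T'|.
\end{equation}
In particular,
\begin{equation}\label{trace}
|S\cap X_y|\geq m_y,\quad\text{with equality if $S$ does not lie over $\ell(y)$.}
\end{equation}
For $0\neq y\in U_\ell$ this gives $m_y=K$. Hence $|X_P|=|\cT_\ell|=K^2$.

\begin{lemma}\label{steps}
We have $K=q^s$ for some $s\geq1$. For each tube $T$, the subspaces $V_T\cap V_{T'}$ form a chain $0=U_0<U_1<\dots<U_s=V_T$ with $|U_j|=q^j$. Moreover $m_y=q^{s+1-j}$ for $y\in U_j\setminus U_{j-1}$.
\end{lemma}

\begin{proof}
Let $0=U_0<\dots<U_s=V_T$ be the chain given by Lemma~\ref{chain}. On $U_j\setminus U_{j-1}$ the number $m_y$ has a constant value $\mu_j$, and $K=\mu_1>\dots>\mu_s>1$. Put $\mu_{s+1}=0$. Exactly $\mu_i^2-\mu_{i+1}^2$ tubes $T'$ have $V_T\cap V_{T'}=U_i$. So \eqref{count} with $S=T$ reads
\[(q+1)K\mu_j=qK+\sum_{i\geq j}|U_i|(\mu_i^2-\mu_{i+1}^2),\]
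where the term $qK$ comes from $T'=T$.

For $j=s$ this says $(\mu_s-1)(\mu_s-q)=0$, so $\mu_s=q$. Subtracting consecutive equations gives
\[|U_j|(\mu_j+\mu_{j+1})=(q+1)K\qquad(1\leq j<s).\]
Suppose that $j<s$ and $\mu_j=K/q^{j-1}$. Since $0<\mu_{j+1}<\mu_j$, the number $|U_j|$ lies strictly between $\frac12(q+1)q^{j-1}$ and $(q+1)q^{j-1}$. The only power of $2$ in this interval is $q^j$. So $|U_j|=q^j$ and $\mu_{j+1}=K/q^j$. By induction $q=\mu_s=K/q^{s-1}$, and the lemma follows.
\end{proof}

Define the \emph{height} $h(y)$ of a non-zero $y\in Y$ by $m_y=q^{s+1-h(y)}$, and put $h(0)=0$. Let $Y_j$ be the set of vectors of height at most $j$. These sets play the role of the nested neighbourhoods in Drake's $n$-uniform planes \cite{Drake}.

Each of the $(q^2+q+1)K^2$ tubes has $q^j-q^{j-1}$ vectors of height $j\geq1$ in its vertex, and each such vector is counted $K^2/q^{2j-2}$ times. So there are $q^{3j}-q^{3j-3}$ vectors of height $j$. Hence $|Y_j|=q^{3j}$ and $|Y|=K^3$.

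\begin{lemma}\label{height}
\begin{itemize}
\item[$(i)$] Let $x,x'\in X_P$ be distinct, let $y=x+x'$, and let $z\in X\setminus X_P$. Then $\kappa([z,x],[z,x'])\geq m_y$, with equality if $[z,x]$ does not lie over $\ell(y)$.
\item[$(ii)$] For non-zero $y,y'\in Y$ we have $h(y+y')\leq\max\{h(y),h(y')\}$, with equality if $\ell(y)\neq\ell(y')$. In particular each $Y_j$ is a subspace.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Put $S=[z,x]$ and $S'=[z,x']$. If $y\in V_S$, then $S=S'$ lies over $\ell(y)$, and $\kappa(S,S')=K\geq m_y$. Otherwise $S\cap X_y$ consists of the points $x+w$ with $w\in V_S$ and $x'\in X_w$. Since $z\in X_w$, the last condition is equivalent to $w\in V_{S'}$. So $\kappa(S,S')=|S\cap X_y|$, and \eqref{trace} applies.

$(ii)$ We may assume $y\neq y'$. Take $x\in X_y\cap X_{y'}$. For $z\not\approx x$ put $S=[z,x]$, $S_1=[z,x+y]$ and $S_2=[z,x+y']$. If we choose $z\notin X_{\ell(y+y')}$, then $(i)$ and \eqref{ultra} give
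\[m_{y+y'}=\kappa(S_1,S_2)\geq\min\{m_y,m_{y'}\},\]
which is the inequality.

If $\ell(y)\neq\ell(y')$, choose $z$ instead on a tube through $x$ and $x+y$. Then $S=S_1$ lies over $\ell(y)$, so $m_{y'}=\kappa(S_1,S_2)\geq m_{y+y'}$. Thus $h(y+y')\geq h(y')$. By symmetry also $h(y+y')\geq h(y)$.
\end{proof}

Fix a duality from $\pi$ to the plane of $E=\F_q^3$, with the notation of Section~\ref{slift}.

\begin{lemma}\label{graded}
For $1\leq j\leq s$ there is a linear surjection $\phi_j:Y_j\to E$ with kernel $Y_{j-1}$ such that $\phi_j(V_T\cap Y_j)=E_\ell$ for every line $\ell$ and every tube $T$ over $\ell$.
\end{lemma}

\begin{proof}
The image of $V_T\cap Y_j$ in $Y_j/Y_{j-1}$ has order $q$. By Lemma~\ref{height}$(ii)$, tubes over different lines give images that meet trivially. So if we choose one tube over each line, the $q^2+q+1$ images partition the $q^3-1$ non-zero elements of $Y_j/Y_{j-1}$. Varying one tube, we see that its image $F_\ell$ depends only on $\ell$.

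Let $T,T'$ lie over distinct lines $\ell,\ell'$ through $P$, and let $x$ be their common point. For $y\in V_T$ and $y'\in V_{T'}$, a tube through $x+y$ and $x+y'$ lies over a line through $P$ and has $y+y'$ in its vertex. So $F_\ell+F_{\ell'}$ is contained in $\bigcup_{k\ni P}F_k$. Both sets have $q^2$ elements, so they are equal.

For $q=4$ we use a theorem of Segre \cite{Segre}: a line spread of $\PG(5,2)$ that induces a spread in the span of any two of its members consists of the $1$-dimensional subspaces for some $\F_4$-structure. Hence, for both values of $q$, the map $\ell\mapsto F_\ell$ defines a duality from $\pi$ to the plane of a $3$-dimensional $\F_q$-space. By the fundamental theorem of projective geometry, $F_\ell\mapsto E_\ell$ is induced by a semilinear bijection, and this is $\F_2$-linear.
\end{proof}

\subsection{Connecting $X$ and $Y$}

As in \cite[Section 8]{DV}, we project from $Y$.

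\begin{lemma}\label{base}
The image of $(X,\cT)$ in $W/Y$ is an ordinary Veronese set $(X_0,\cT_0)$ whose plane is $\pi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{plane}$(iv)$, the classes $X_P$ map to distinct non-zero vectors, which we call $P$. Since $\<T\>\cap Y=V_T$, each line $\ell$ becomes an ovoid.

Let $e$ be a non-zero vector of $\<\ell\>\setminus\ell$, viewed as a coset of $Y$. For each of the $K^2$ tubes $T$ over $\ell$, the set $\<T\>\cap e$ has $K$ elements and is disjoint from $T\cup V_T$. By (H2$^*$) these sets are pairwise disjoint. Since $|e|=K^3$, they cover $e$. Hence $e$ contains no point of $X$ and, by (H2$^*$) again, meets the span of no tube over another line. So $X_0\cap\<\ell\>=\ell$, and the spans of distinct lines share only $0$ and the common point of these lines.
\end{proof}

Choose a complement $W_0$ of $Y$ and identify it with $W/Y$. Then $X_P=P+A_P$ for some $A_P\subseteq Y$. We denote images modulo $Y_{s-1}$ by a bar, and identify $\overline Y$ with $E$ by means of $\phi_s$.

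\begin{prop}\label{top}
The pair $(\overline X,\overline{\cT})$ is a lift of $(X_0,\cT_0)$ of level $2$. If $\kappa(T,T')\geq q^2$, then $\overline T=\overline{T'}$.
\end{prop}

\begin{proof}
Suppose that $\kappa(T,T')\geq q^2$, and let $x\in T$. A tube through $x$ transversal to $T$ meets $T'$ in a neighbour $x+w$ of $x$. If $w\neq0$, then $T$ does not lie over $\ell(w)$, and $T\cap X_w$ contains $x+(V_T\cap V_{T'})$. So $m_w\geq q^2$ by \eqref{trace}, which means $w\in Y_{s-1}$. Thus $\overline T\subseteq\overline{T'}$, and the second assertion follows by symmetry.

Any two points of $X_P$ lie on a tube over a line through $P$, and each point of $X_P$ lies on a tube over every such line. By Lemma~\ref{graded}, $\overline{X_P}$ is therefore a coset of $E_P$, and the image of a tube over $\ell$ is an $E_\ell$-selection.

Any two such images $\overline T,\overline{T'}$ share a generator. We show that they are equal if they share two. This is clear for $s=1$, so let $s\geq2$. There are points $x,z\in T$ and $x',z'\in T'$ with $x\not\approx z$, $\overline x=\overline{x'}$ and $\overline z=\overline{z'}$. Put $S=[z,x']$. By Lemma~\ref{height}$(i)$, both $\kappa(T,S)$ and $\kappa(S,T')$ are at least $q^2$; if $x=x'$ or $z=z'$, use $K\geq q^2$ instead. So $\kappa(T,T')\geq q^2$ by \eqref{ultra}, and $\overline T=\overline{T'}$.

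The images of the tubes over $\ell$ are thus pairwise compatible. By (H1) there are at least $q^2$ of them, so they form a full class.
\end{proof}

\subsection{The possible levels}

\begin{prop}\label{bound}
If $s\geq2$, then $q=s=2$, and the lift $(\overline X,\overline{\cT})$ has $\Delta=1$.
\end{prop}

\begin{proof}
Fix $Z\subseteq E$ as in the definition of $\Delta$. For any $c\in\F_q^*$ there is a linear map $\theta:Z\to Y$ with $\phi_s(\theta(z))=cz$. If $s\geq3$ we also allow $c=0$, and in that case take a linear map $\theta:Z\to Y_{s-1}$ with $\phi_{s-1}(\theta(z))=z$. In every case, each non-zero $z\in Z$ satisfies
\[h(\theta(z))\geq2,\qquad E_{\ell(\theta(z))}=\F_qz,\qquad\overline{\theta(z)}=cz.\]
By Lemma~\ref{steps} and Proposition~\ref{top}, all members of $\cT_{\theta(z)}$ have the same image. Call it $T_z$. We compute $\Delta$ from these seven tubes.

Let $H=\{0,z_1,z_2,z_3\}$ be a subspace of $Z$, and take $x\in X_{\theta(z_1)}\cap X_{\theta(z_2)}$. The points $x+\theta(z_1)$ and $x+\theta(z_2)$ differ by $\theta(z_3)$, so they lie in $X_{\theta(z_3)}$. In the definition of $\Delta_H$ we may therefore take $p=x_1=x_2=\overline x$ and $x_3=\overline x+cz_1$. This gives $\Delta_H=\beta_H(cz_1,z_3)=c$, and hence $\Delta=7c=c$.

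By Lemma~\ref{fano}, only one value of $c$ can have been available. So $q=2$, $s=2$ and $\Delta=1$.
\end{proof}

\begin{prop}\label{three}
If $q=s=2$, then $(X,\cT)$ is a lift of level $3$.
\end{prop}

\begin{proof}
Choose a complement of $Y_1$ in $Y$. Using $\phi_2$ on this complement and $\phi_1$ on $Y_1$, identify $Y$ with $E\times E$, so that $Y_1=0\times E$. Since $U_\ell=V_T\cap Y_1$ for $T$ over $\ell$, Lemma~\ref{plane}$(ii)$ gives $G_P=0\times E_P$.

The set $A_P$ has $16$ elements and is invariant under $G_P$. By Proposition~\ref{top}, it projects onto a coset $B_P$ of $E_P$ in the first factor. So it is described by a map $f_P:B_P\to E/E_P$ as in Section~\ref{slift}. If $f_P$ were affine, $A_P$ would be a coset of a subspace and $G_P$ would have order $16$. So $f_P$ is not affine.

By Lemma~\ref{graded}, the vertex of a tube over $\ell$ has the form $V(\ell,u)$. All these subspaces occur, because the vertices cover $Y$. By Lemma~\ref{steps}, each is the vertex of exactly four tubes. These are selections, and any two of them share exactly one generator. So they form a compatibility class.
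\end{proof}

\begin{proof}[Proof of Main Result~\ref{main}]
If $0$ is the only thick vector, the set is ordinary by Proposition~\ref{thin}. Otherwise Proposition~\ref{bound} gives $s=1$ or $q=s=2$. In the first case $Y_{s-1}=0$, and the set is a lift of level 2 by Proposition~\ref{top}. In the second case it is a lift of level 3 by Proposition~\ref{three}. The converse is Proposition~\ref{axioms}. The table follows from Fact~\ref{ordinary} and the construction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts $(i)$ and $(ii)$ follow from Main Result~\ref{main} and Propositions~\ref{rings} and~\ref{bound}.

For $(iii)$, fix an ordinary Veronese set with $q=4$ and $\dim W_0=9$, and fix the duality. The choices of cosets and classes give $4^{21}\cdot4^{21}=2^{84}$ distinct lifts in $W_0\oplus E$. A projective equivalence between two of them permutes the subspaces $E_\ell$. So it restricts to an element of $\mathsf{\Gamma L}_3(4)$ on $E$, a group of order $362880$. This restriction determines the permutation of the points $P$, and hence the map induced on $W/E$. The equivalence is then determined by a linear map $W_0\to E$, of which there are $2^{54}$. The number of equivalence classes is therefore at least $2^{30}/362880>2958$.
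\end{proof}

\begin{thebibliography}{99}

\bibitem{Baer} R.~Baer, Polarities in finite projective planes, \emph{Bull. Amer. Math. Soc.} \textbf{52} (1946), 77--93.

\bibitem{Craig} R.~T.~Craig, Extension of finite projective planes I. Uniform Hjelmslev planes, \emph{Canad. J. Math.} \textbf{16} (1964), 261--266.

\bibitem{DS} A.~De Schepper, A geometric characterisation of subvarieties of the standard $\mathsf{E}_6$-variety related to the ternions, degenerate split quaternions and sextonions over arbitrary fields, arXiv:2006.05285.

\bibitem{DSV} A.~De Schepper, J.~Schillewaert and H.~Van Maldeghem, A uniform characterisation of the varieties of the second row of the Freudenthal--Tits magic square over arbitrary fields, \emph{J. Comb. Algebra} \textbf{7} (2023), 227--282.

\bibitem{DV} A.~De Schepper and H.~Van Maldeghem, Veronese representation of projective Hjelmslev planes over some quadratic alternative algebras, arXiv:2001.03395.

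\bibitem{Drake} D.~A.~Drake, The structure of $n$-uniform translation Hjelmslev planes, \emph{Trans. Amer. Math. Soc.} \textbf{175} (1973), 249--282.

\bibitem{Kle} E.~Kleinfeld, Finite Hjelmslev planes, \emph{Illinois J. Math.} \textbf{3} (1959), 403--407.

\bibitem{Kli} W.~Klingenberg, Projektive und affine Ebenen mit Nachbarelementen, \emph{Math. Z.} \textbf{60} (1954), 384--406.

\bibitem{MM} F.~Mazzocca and N.~Melone, Caps and Veronese varieties in projective Galois spaces, \emph{Discrete Math.} \textbf{48} (1984), 243--252.

\bibitem{SV} J.~Schillewaert and H.~Van Maldeghem, Projective planes over quadratic 2-dimensional algebras, arXiv:1206.3021.

\bibitem{Segre} B.~Segre, Teoria di Galois, fibrazioni proiettive e geometrie non desarguesiane, \emph{Ann. Mat. Pura Appl.} \textbf{64} (1964), 1--76.

\end{thebibliography}
\end{document}
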